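\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{cite}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\me}[3]{\langle #1\vert #2\vert #3\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\begin{center}
{\Large Bounds on Standard Model CP violation in charm mixing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
I bound the Standard Model phases of $D$ mixing in terms of inclusive
widths. Taking these widths from the heavy quark expansion, the best
existing limit on the absorptive phase drops from 5 to 3~mrad under the
same U-spin hypothesis, and a limit of 9~mrad survives without that
hypothesis. Both inequalities are optimal for their inputs. With stated
assumptions on the hadron spectrum, I also bound the dispersive phase.
\end{quotation}

\section{Introduction}

CP violation in $D$ mixing tests New Physics (NP) at scales above
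$10^4$~TeV, provided that the Standard Model (SM) background is under
control. The limits of ref.~\cite{Silvestrini} were obtained by taking
the SM mixing and decay amplitudes to be real. This was justified by an
estimate of the SM phases, $r/\epsilon\sim2$~mrad, with
$r=6.5\cdot10^{-4}$ a ratio of CKM elements and $\epsilon\sim0.3$ the
nominal size of U-spin breaking. Phases of up to 10~mrad have been argued
to be possible \cite{Bobrowski}.

Data are now analyzed in terms of a dispersive phase $\phi_2^M$ and an
absorptive phase $\phi_2^\Gamma$ \cite{KS,Betti}. With
$x_{12}=2|M_{12}|/\Gamma$ and $y_{12}=|\Gamma_{12}|/\Gamma$, the latest
LHCb combination gives \cite{LHCb26}
\begin{equation}
\label{eq:data}
\begin{aligned}
x_{12}&=(4.2^{+0.4}_{-0.5})\cdot10^{-3}\,,&
\phi_2^M&=(4^{+11}_{-10})~\mathrm{mrad}\,,\\
y_{12}&=(6.18^{+0.17}_{-0.18})\cdot10^{-3}\,,&
\phi_2^\Gamma&=(19^{+23}_{-24})~\mathrm{mrad}\,.
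\end{aligned}
\end{equation}
The errors are approaching the range in which an estimate of the SM
contribution is no longer enough. To my knowledge, the best upper bound is
that of Kagan and Silvestrini, $|\phi_2^\Gamma|<5$~mrad, which assumes
that a certain U-spin breaking ratio is smaller than one
\cite{KS,Betti}. For $\phi_2^M$, the phase that enters the limits on the
NP scale, I know only of estimates.

My starting point is the positivity of decay rates, which also underlies
the unitarity bound on CP violation in mixing \cite{BS,Freytsis}. I apply
it separately to each CKM component of the weak Hamiltonian.
In Sec.~\ref{sec:amp} I write the mixing amplitude in a suitable form and
introduce the inclusive widths that serve as input. In
Sec.~\ref{sec:abs} I derive the bounds on $\phi_2^\Gamma$ and on the
final-state dependence of the phases. In Sec.~\ref{sec:disp} I turn to
$\phi_2^M$, where more assumptions are needed, and to the NP scale. The
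numerical results are collected in Table~\ref{tab:bounds}.

\section{Mixing amplitudes and inclusive widths}
\label{sec:amp}

\subsection{The absorptive amplitude}

Let $\lambda_q=V_{cq}V_{uq}^*$, and choose phases such that
$\lambda=(\lambda_s-\lambda_d)/2$ is real and positive. CKM unitarity
gives
\begin{equation}
\lambda_s=\lambda(1+\rho)\,,\qquad \lambda_d=-\lambda(1-\rho)\,,\qquad
\rho=-\frac{\lambda_b}{2\lambda}\,.
\end{equation}
Numerically, $\lambda^2=0.0480$, $|\rho|\simeq3.5\cdot10^{-4}$ and
$r\equiv2|\im\rho|=6.5\cdot10^{-4}$ \cite{PDG}. The Hamiltonian for
Singly Cabibbo Suppressed (SCS) decays is
$\lambda_s^*O_s+\lambda_d^*O_d+\mathrm{h.c.}$, where $O_q$ contains the
$c\to uq\bar q$ current--current operators and, after elimination of
$\lambda_b$, the penguin operators.

The final states of SCS decays have zero strangeness, so they can be
chosen to be CP eigenstates, with eigenvalues $\eta_f=\pm1$. I collect
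the amplitudes $\lambda\me{f}{O_s}{D^0}$ and $\lambda\me{f}{O_d}{D^0}$
in two vectors $\ket{s}$ and $\ket{d}$, normalized so that a squared norm
is a branching ratio, and call $\eta$ the operator with eigenvalues
$\eta_f$. With $CP\ket{D^0}=\ket{\bar D^0}$, the decay amplitudes are
\begin{equation}
\label{eq:amp}
A_f=t_f+\rho^*p_f\,,\qquad \bar A_f=\eta_f\,(t_f+\rho\,p_f)\,,\qquad
t=s-d\,,\quad p=s+d\,.
\end{equation}

The ratio $\Gamma_{12}/\Gamma$ is the sum of $A_f^*\bar A_f$ over all
final states. Those with strangeness $\pm1$ contribute through the
interference of Cabibbo Favoured (CF) and Doubly Cabibbo Suppressed (DCS)
amplitudes. This term is proportional to $\lambda_s\lambda_d$, and adding
each state to its CP conjugate makes the coefficient real. I write it as
$-2(1-\rho^2)\,y_{\rm CF}$. Then
\begin{equation}
\label{eq:G12}
\frac{\Gamma_{12}}{\Gamma}
=(1+\rho)^2y_{ss}+(1-\rho)^2y_{dd}-2(1-\rho^2)\,y_{sd}
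=y_2+2\rho\,y_1+\rho^2y_0\,,
\end{equation}
with the real coefficients
\begin{equation}
\label{eq:ys}
\begin{gathered}
y_{ss}=\me{s}{\eta}{s}\,,\qquad y_{dd}=\me{d}{\eta}{d}\,,\qquad
y_{sd}=\re\me{s}{\eta}{d}+y_{\rm CF}\,,\\
y_{2,0}=y_{ss}+y_{dd}\mp2y_{sd}\,,\qquad
y_1=y_{ss}-y_{dd}=\re\me{t}{\eta}{p}\,.
\end{gathered}
\end{equation}
This is the usual U-spin decomposition \cite{KS}, in which $y_n$ starts at
order $\epsilon^n$ \cite{Falk02}. Eq.~(\ref{eq:G12}) itself involves no
expansion in $\epsilon$. Since the CP-even eigenstate is the shorter
lived \cite{LHCb26}, $y_2$ is positive, and
\begin{equation}
\label{eq:phi}
y_2=y_{12}\,,\qquad
|\sin\phi_2^\Gamma|=\frac{r\,|y_1|}{y_{12}}\,.
\end{equation}
The terms of higher order in $\rho$ omitted here change the bounds below
by less than $1\%$. The problem is therefore to bound $y_1$.

\subsection{Inclusive widths}
\label{sec:incl}

I will use the norms
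\begin{equation}
B_s=\|s\|^2\,,\quad B_d=\|d\|^2\,,\quad B=\|t\|^2\,,\quad
B_p=\|p\|^2\,,\quad B_*=\max(B_s,B_d)\,,
\end{equation}
which satisfy $B+B_p=2(B_s+B_d)$. Here $B$ is the total SCS branching
ratio, while $B_q$ is the branching ratio that $O_q$ would produce by
itself. All of them are $\Delta C=0$ sums of positive terms. Unlike
$y_1$ and $y_2$, they are not the remainder of a GIM cancellation.

They can be computed in the heavy quark expansion (HQE) \cite{King}. At
lowest order in $\alpha_s$ and for $m_s=m_d$, the channels
$c\to us\bar s$, $ud\bar d$, $us\bar d$ and $ud\bar s$ give equal
contributions to the $D^0$ width through dimension six, apart from their
CKM factors. These factors add up to one. The poorly known overall
normalization of the HQE can thus be traded for the measured nonleptonic
branching ratio $B_{\rm NL}\simeq0.87$ \cite{PDG}, and I write
\begin{equation}
\label{eq:xi}
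B_*=\xi\,\lambda^2B_{\rm NL}=\xi\cdot4.18\%\,,
\end{equation}
with $\xi=1$ at this order. Corrections come from phase space, about
$8m_s^2/m_c^2\simeq7\%$ per strange quark, from other SU(3) breaking
terms, and from penguin contributions of order $\alpha_s$. There can
also be violations of quark--hadron duality, which I cannot compute. I
quote numbers for $\xi=1$ and indicate how they depend on $\xi$. The
inequalities in Sec.~\ref{sec:abs} do not rely on the HQE; only their
numerical evaluation does.

\section{The absorptive phase: a theoretically clean probe}
\label{sec:abs}

\subsection{Without flavour symmetry}

Let $F$ be the CP-even fraction of SCS decays, and define
$c=2F-1=\me{t}{\eta}{t}/B$ and
$\delta=B_s-B_d=\re\langle t|p\rangle$. Decompose
\begin{equation}
\eta\,t=c\,t+t_\perp\,,\qquad p=\frac{\delta}{B}\,t+p_\perp\,.
\end{equation}
Both remainders are orthogonal to $t$ in the real scalar product
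$\re\langle\cdot|\cdot\rangle$. Their squared norms are
$\|t_\perp\|^2=(1-c^2)B$, since $\eta^2=1$, and
$\|p_\perp\|^2=B_p-\delta^2/B$. From eq.~(\ref{eq:ys}),
$y_1=c\,\delta+\re\langle t_\perp|p_\perp\rangle$, and the
Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:interval}
|y_1-c\,\delta|\le\sqrt{(1-c^2)(BB_p-\delta^2)}\,.
\end{equation}

This interval cannot be narrowed for given $B$, $B_p$, $\delta$ and $F$,
since its endpoints are reached when $p_\perp$ is a real multiple of
$t_\perp$. Final state interactions do not exclude this choice. It makes
$p$ a real combination of the CP-even and CP-odd parts of $t$, and the
strong $S$ matrix commutes with $\eta$, so $p$ obeys Watson's theorem
whenever $t$ does. Further inputs, such as the isospin content of the
final states, could of course give more information.

Maximizing over $c$ yields $|y_1|\le\sqrt{BB_p}\le B_s+B_d$. Hence, to all
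orders in SU(3) breaking and for any final state interactions,
\begin{equation}
\label{eq:free}
|\sin\phi_2^\Gamma|\le\frac{r\sqrt{BB_p}}{y_{12}}
\le\frac{2rB_*}{y_{12}}=\xi\cdot8.8\cdot10^{-3}\,.
\end{equation}
At fixed $B$ the bound grows only as the square root of $B_p$. For
$B=8.4\%$, the SM could reach the central value of $\phi_2^\Gamma$ in
eq.~(\ref{eq:data}) only if $B_p$ were more than four times its HQE value.

A mild assumption is already enough to go below the existing limit.
Since $\eta$ has unit norm,
\begin{equation}
\label{eq:box}
|y_{ss}|\le B_*\,,\qquad |y_{dd}|\le B_*\,.
\end{equation}
If $y_{ss}$ and $y_{dd}$ have the same sign, then $|y_1|\le B_*$ and
$|\phi_2^\Gamma|\le\xi\cdot4.4$~mrad. This only asks that $O_s$ and $O_d$
favour final states of the same CP parity. In the HQE, $y_{ss}$, $y_{dd}$
and $y_{sd}$ are all positive, with values of about $3$--$4\%$
\cite{Bobrowski}.

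\subsection{With U-spin}

The hypothesis behind the limit of refs.~\cite{KS,Betti} is, in the
present notation, $|4y_1/(y_0-y_2)|<1$. As $y_0-y_2=4y_{sd}$, it is the
case $\epsilon_1=1$ of
\begin{equation}
\label{eq:hyp}
|y_1|\le\epsilon_1\,|y_{sd}|\,,
\end{equation}
where $\epsilon_1$ is nominally of order $\epsilon$. Their limit
corresponds to combining this with $|y_{sd}|\le\lambda^2$, which gives
$r\lambda^2/y_{12}=5.0$~mrad.

However, $y_1$ and $y_{sd}$ cannot be large at the same time. A large
$y_{sd}$ requires both $y_{ss}$ and $y_{dd}$ to be close to the edge of
the range (\ref{eq:box}), and this leaves no room for their difference.
Indeed, for any two real numbers,
\begin{equation}
|y_{ss}+y_{dd}|+|y_{ss}-y_{dd}|=2\max(|y_{ss}|,|y_{dd}|)\le2B_*\,.
\end{equation}
Substituting $y_{ss}+y_{dd}=2y_{sd}+y_{12}$, I find
\begin{equation}
\label{eq:diamond}
|2y_{sd}+y_{12}|+|y_1|\le2B_*\,,
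\end{equation}
which is again valid to all orders in SU(3) breaking. It implies
$2|y_{sd}|\le2B_*\mp y_{12}-|y_1|$, with the upper sign for $y_{sd}>0$
and the lower sign otherwise. Inserting this in eq.~(\ref{eq:hyp}) and
solving for $|y_1|$ gives
\begin{equation}
\label{eq:main}
|\sin\phi_2^\Gamma|\le\frac{r}{y_{12}}\,
\frac{\epsilon_1}{2+\epsilon_1}\,(2B_*\mp y_{12})\,.
\end{equation}
For $\epsilon_1=1$ this is $3.1$~mrad regardless of the sign of $y_{sd}$,
and $2.7$~mrad for the positive sign found in the HQE. These limits remain
stronger than 5~mrad up to $\xi\simeq1.6$ and $\xi\simeq1.8$,
respectively. For nominal U-spin breaking, $\epsilon_1=0.3$, and
$y_{sd}>0$, the upper bound is $1.1$~mrad, about half of the estimate
$r/\epsilon$.

Eq.~(\ref{eq:main}) is also optimal. Take $\xi=1$, $\epsilon_1\le1$ and
$B_s=B_d=B_*$, and let
$Y=\epsilon_1(2B_*-y_{12})/(2+\epsilon_1)$. Choose $s$ purely CP-even,
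and $d$ orthogonal to $s$ with a CP-odd part of squared norm $Y/2$. Then
$y_{ss}=B_*$, $y_{dd}=B_*-Y$ and $y_1=Y$. The choice
$y_{\rm CF}=Y/\epsilon_1$ reproduces the measured $y_{12}$ and saturates
eq.~(\ref{eq:hyp}). It is allowed by the CF and DCS branching ratios,
which only require
$|y_{\rm CF}|\le\sqrt{B_{\rm CF}B_{\rm DCS}}\simeq B_*$. The other sign is
reached in the same way, with the two CP parities exchanged.

\begin{table}[t]
\begin{center}
\begin{tabular}{l|cccc}
hypothesis & $Y$ & $Y$ [\%] & $|\phi_2^\Gamma|$ [mrad]
 & $|\phi_2^M|$ [mrad]\\
\hline
none & $2B_*$ & 8.4 & 8.8 & 31\\
$y_{ss}\,y_{dd}\ge0$ & $B_*$ & 4.2 & 4.4 & 18\\
$\epsilon_1=1$ & $(2B_*+y_{12})/3$ & 3.0 & 3.1 & 14\\
$\epsilon_1=1$, $y_{sd}>0$ & $(2B_*-y_{12})/3$ & 2.6 & 2.7 & 13\\
$\epsilon_1=0.3$, $y_{sd}>0$ & $3(2B_*-y_{12})/23$ & 1.0 & 1.1 & 6\\
\hline
$\epsilon_1=1$, refs.~\cite{KS,Betti} & $\lambda^2$ & 4.8 & 5.0 & --\\
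\hline
\end{tabular}
\caption{Upper bound $Y$ on $|y_1|$ and upper bounds on the SM phases,
for $\xi=1$ and the central values of $x_{12}$ and $y_{12}$. The last
column needs the additional assumptions of Sec.~\ref{sec:disp}, with
$w=50$~MeV and $\Delta=500$~MeV.}
\label{tab:bounds}
\end{center}
\end{table}

\subsection{Final-state dependence}
\label{sec:fs}

The fits also assume that the phases are the same in all decay modes. For
a CP-even SCS mode, the slope of the time-dependent CP asymmetry is
\cite{KS}
\begin{equation}
\Delta Y_f=-x_{12}\,(\phi_2^M+\delta\phi_f)+y_{12}\,a_f\,,
\end{equation}
where $a_f$ is the direct CP asymmetry and
$\delta\phi_f=\arg(A_f/\bar A_f)$. The measurement of $a_f$ does not limit
$\delta\phi_f$, and a large value is not excluded in
ref.~\cite{LHCb26}. In refs.~\cite{KS,Betti} one relies on a U-spin
cancellation between $K^+K^-$ and $\pi^+\pi^-$.

This cancellation is not needed. To first order in $\rho$,
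eq.~(\ref{eq:amp}) gives
\begin{equation}
\label{eq:af}
a_f=2\,\im\rho\;\im\frac{p_f}{t_f}\,,\qquad
\delta\phi_f=-2\,\im\rho\;\re\frac{p_f}{t_f}\,.
\end{equation}
Neglecting these terms therefore shifts the extracted $\phi_2^M$ by at most
$r\,|p_f/t_f|\sqrt{1+y_{12}^2/x_{12}^2}$. Now $|t_f|^2$ is the branching
ratio $B_f$, and $|p_{KK}|^2+|p_{\pi\pi}|^2\le B_p$. By the
Cauchy--Schwarz inequality, the shift in the average of the two modes is
bounded by
\begin{equation}
\label{eq:bias}
\frac r2\,\sqrt{1+\frac{y_{12}^2}{x_{12}^2}}\,
\sqrt{B_p\left(\frac1{B_{KK}}+\frac1{B_{\pi\pi}}\right)}
=5.1~\mathrm{mrad}\,,
\end{equation}
for $B_{KK}=4.08\cdot10^{-3}$, $B_{\pi\pi}=1.45\cdot10^{-3}$ \cite{PDG} and
$B_p=8.4\%$. This is half of the present error on $\phi_2^M$.

Eq.~(\ref{eq:af}) also provides a check of the input. If they are due to
the SM, the central values $a_{KK}=7.7\cdot10^{-4}$ and
$a_{\pi\pi}=23.2\cdot10^{-4}$ \cite{LHCb22} imply $B_p\ge2.4\%$. This is
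compatible with $\xi=1$, but it is a large share for two modes. Similar
asymmetries in most SCS modes would signal either $\xi\gg1$ or NP.

\section{The dispersive phase: a theoretically challenging probe}
\label{sec:disp}

Expanding $2M_{12}/\Gamma$ as in eq.~(\ref{eq:G12}), and dropping the
$\lambda_b^2$ term as in ref.~\cite{KS}, one has
$|\sin\phi_2^M|=r|x_1|/x_{12}$. The coefficient $x_1$ involves off-shell
states \cite{Falk04}. On-shell rates cannot bound it, because a very
narrow resonance near $m_D$ \cite{GP} can have a large dispersive effect
and a negligible absorptive one. Some information on the spectrum is
unavoidable, and I make two assumptions.

First, I assume that the states around $m_D$ can be described by a finite
set of resonances with a CP-conserving effective Hamiltonian $M-iW$,
where $M$ and $W$ are Hermitian and $W\ge w>0$. The resonances may overlap
and mix arbitrarily, and the continuum is represented by broad states.
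The only restriction is that no superposition has a width below $2w$.
Threshold cusps are not described exactly in this way. Let $\ket T$ and
$\ket P$ be the couplings of the $D^0$ to the resonances through
$\lambda(O_s\mp O_d)$, multiplied by $\sqrt{2/\Gamma}$, and let
$R(z)=(m_D+z-M+iW)^{-1}$. Second-order perturbation theory gives
\begin{equation}
\begin{gathered}
x_1-iy_1=x_{\rm far}+g(0)\,,\qquad
g(z)=\tfrac12\left[\me{T}{\eta R(z)}{P}+\me{P}{\eta R(z)}{T}\right],\\
B=-\im\me{T}{R(0)}{T}\,,\qquad B_p=-\im\me{P}{R(0)}{P}\,.
\end{gathered}
\end{equation}
The real constant $x_{\rm far}$ collects distant states, the crossed time
ordering and local terms.

Second, I assume that the bound on $y_1$ is not special to the physical
mass, so that $y_1(u)\equiv-\im g(u)$ obeys $|y_1(u)|\le Y$ for all real
$u$, with some $Y\le2B_*$.

I now compare $x_1$ with the same amplitude at a coarse energy resolution
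$\Delta>w$,
\begin{equation}
\hat x_1=x_{\rm far}+\re g(i\Delta)\,.
\end{equation}
Quantities smeared in this way are accessible to the operator product
expansion \cite{PQW} and to lattice QCD \cite{DEH}. The comparison is made
in two steps, from $z=0$ to an intermediate point $z=i\sigma$, and from
there to $z=i\Delta$.

The first step is a variant of the Schwarz--Pick lemma, which has been
applied to smeared spectral functions in ref.~\cite{BJO}. For $R=R(0)$
one has $R^\dagger-R=2iR^\dagger WR=2iRWR^\dagger$. Since $W\ge w$, it
follows that
\begin{equation}
\label{eq:norms}
\|RT\|^2,\ \|R^\dagger T\|^2\le\frac Bw\,,\qquad
\|RP\|^2,\ \|R^\dagger P\|^2\le\frac{B_p}w\,.
\end{equation}
For $\sigma>0$ and any vector $v$,
\begin{equation}
\|(R^{-1}+i\sigma)v\|^2=\|R^{-1}v\|^2+2\sigma\me vWv+\sigma^2\|v\|^2
\ge\|R^{-1}v\|^2\,.
\end{equation}
Taking $v=R(i\sigma)RP$ shows that $\|R(i\sigma)P\|\le\|RP\|$, and the
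same argument applies to the adjoints. Finally,
$R-R(i\sigma)=i\sigma RR(i\sigma)$, where the two factors commute with
each other and with $\eta$. Applying the Cauchy--Schwarz inequality and
eq.~(\ref{eq:norms}) to each term of $g$, I obtain
\begin{equation}
\label{eq:step1}
|g(0)-g(i\sigma)|\le\frac\sigma w\sqrt{BB_p}\le\frac{2\sigma B_*}{w}\,.
\end{equation}

For the second step, note that $g$ is analytic for $\im z>-w$ and
vanishes at infinity. Thus $g(z)=\frac1\pi\int du\,y_1(u)/(z-u)$ in the
upper half plane, and for $\sigma<\Delta$
\begin{equation}
\label{eq:step2}
|\re g(i\sigma)-\re g(i\Delta)|\le\frac{2Y}\pi\int_0^\infty du
\left(\frac u{u^2+\sigma^2}-\frac u{u^2+\Delta^2}\right)
=\frac{2Y}\pi\ln\frac\Delta\sigma\,.
\end{equation}
The sum of eqs.~(\ref{eq:step1}) and (\ref{eq:step2}) is smallest at
$\sigma=wY/(\pi B_*)$, which lies below $\Delta$. The result is
\begin{equation}
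\label{eq:disp}
|\sin\phi_2^M|\le\frac r{x_{12}}\left[|\hat x_1|+\frac{2Y}\pi
\left(1+\ln\frac{\pi\Delta B_*}{wY}\right)\right].
\end{equation}

For the last column of Table~\ref{tab:bounds} I take $\Delta=500$~MeV and
$2w=100$~MeV, which is somewhat below the widths of the $f_0(1710)$ and
the $\pi(1800)$ \cite{PDG}. The dependence on these choices is only
logarithmic: halving $w$ or doubling $\Delta$ raises the entry for
$\epsilon_1=1$ from 14 to 16~mrad. I have neglected $\hat x_1$, whose
leading short-distance term is of order $B_*m_s^2/m_c^2$ up to
logarithms, far below the second term in the bracket. This is an estimate
and not a bound, and a lattice calculation of $\hat x_1$ could replace it.

Eq.~(\ref{eq:disp}) makes it possible to limit NP without setting the SM
phase to zero. Doubling the errors in eq.~(\ref{eq:data}) gives
$|\phi_2^M|<26$~mrad. Adding linearly the shift (\ref{eq:bias}) and the SM
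bound, I find
\begin{equation}
|\im M_{12}^{\rm NP}|<
\begin{cases}
3.2\cdot10^{-4}~\mathrm{ps}^{-1} & \text{with no U-spin hypothesis,}\\
2.3\cdot10^{-4}~\mathrm{ps}^{-1} & \text{for }\epsilon_1=1\,.
\end{cases}
\end{equation}
The same $2\sigma$ treatment of the fit in ref.~\cite{Silvestrini} gives
about $4.5\cdot10^{-4}~\mathrm{ps}^{-1}$. The limits on the NP scale
reported there, which scale as $|\im M_{12}^{\rm NP}|^{-1/2}$, therefore
remain valid once the SM terms are included. The strongest of them,
$3.6\cdot10^4$~TeV, becomes roughly $4\cdot10^4$ and $5\cdot10^4$~TeV in
the two cases. This increase is due to the newer data, and a fit that
neglects the SM phase would quote a higher scale.

\section{Conclusions}

Positivity limits the absorptive phase of $D$ mixing more tightly than had
been recognized. With the U-spin hypothesis of the best previous bound,
the limit goes from 5~mrad to 3.1~mrad, or 2.7~mrad for the expected sign
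of $y_{sd}$. Without that hypothesis it is 8.8~mrad, still well below the
present experimental error. The hadronic input is a pair of positive
inclusive widths, which I took from the HQE and which also control the
final-state dependence of the fitted phases.

The result for the dispersive phase, 14~mrad under the same U-spin
hypothesis, is less firm. It rests on two assumptions about the spectrum
near $m_D$ and on the smallness of a smeared amplitude, none of which I
have derived from QCD. Lattice determinations of $B_s$, $B_d$ and
$\hat x_1$ would test the main inputs of both bounds.

\end{document}
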